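\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Short projective divisible codes and partial spreads]{The lengths of short projective divisible codes\\ and the size of partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v\equiv r\pmod k$ with $0<r<k$, and fix $\varepsilon>0$. We show that for $k\ge q^{\varepsilon r}$ a partial
$k$-spread in $\F_q^v$ exceeds the construction of Beutelspacher by at most $O(q^{(1-\gamma)r})$ members, where
$\gamma=\gamma(\varepsilon)>0$. The bound of Drake and Freeman allows about $q^r/2$. Hence the deficiency of a largest
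partial spread is asymptotic to $q^r$ in this range, which was known only for $k\ge(1-o(1))(q^r-1)/(q-1)$. The result
follows from an asymptotic determination of the lengths of projective $q^{k-1}$-divisible codes up to
$k^\beta q^{k-1}$, for any fixed $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

A linear code over $\F_q$ is $\Delta$-divisible if $\Delta$ divides all of its weights; see \cite{KurzSurvey} for a
survey. Projective codes of length $n$ correspond to sets $\cP$ of $n$ points, i.e.\ one-dimensional subspaces, of some
$\F_q^v$. Such a set is called $\Delta$-divisible if every hyperplane misses a multiple of $\Delta$ of its points. The
effective lengths of $q^{k-1}$-divisible codes are known for all $q$ and $k$ \cite{KiermaierKurz}. For projective codes
there are complete answers only for a few small parameters, among them $q=2$ and $k\le 4$ \cite{HKKW}.

The main reason to study the projective case is a packing problem. A \emph{partial $k$-spread} in $\F_q^v$ is a
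collection of $k$-dimensional subspaces no two of which share a point, and $A_q(v,2k;k)$ denotes the largest possible
size of such a collection. The uncovered points, or \emph{holes}, form a $q^{k-1}$-divisible set \cite[Theorem~8]{HKK}.
Let $v\ge 2k$ and $v\equiv r\pmod k$ with $0<r<k$; for $r=0$ there is a packing without holes. Write
$$
  A_q(v,2k;k)=\frac{q^v-q^{k+r}}{q^k-1}+1+d_q(v,k).
$$
A construction of Beutelspacher \cite{Beutelspacher} gives $d_q(v,k)\ge 0$, and counting points gives
$d_q(v,k)\le q^r-1$. We call $d_q(v,k)$ the \emph{excess}. The number $q^r-1-d_q(v,k)$ is known as the \emph{deficiency}.
It was once conjectured that the excess is always zero, see \cite[Section~2]{HKK}, but $d_2(8,3)=1$ \cite{ElZanati}.

The classical upper bound is due to Drake and Freeman \cite{DrakeFreeman}. For $k\ge 2r$ it reads
$d_q(v,k)\le \frac12q^r+O(1)$. N\u{a}stase and Sissokho \cite{NS1} proved that the excess vanishes for $k>[r]_q$, where
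$[r]_q=(q^r-1)/(q-1)$. For $k\le[r]_q$ the refinements in \cite{KurzPacking,NS2} reach, roughly,
$\frac12\bigl(q^r-(q-1)k\bigr)$. So, to our knowledge, the coefficient $\frac12$ has not been improved for
$k=o([r]_q)$, and the asymptotic value of the deficiency is known only for $k\ge(1-o(1))[r]_q$. We prove the following.

\begin{Theorem}
\label{thm_spreads}
For every $\varepsilon>0$ there are constants $\gamma>0$ and $K$ such that the following holds for all prime powers $q$
and all $v,k,r$ as above.
\begin{enumerate}[(i)]
  \item If $k\ge q^{\varepsilon r}$, then $d_q(v,k)\le K q^{(1-\gamma)r}$.
  \item If $k\ge Kr$ and $q^r\ge K$, then $d_q(v,k)\le \frac12q^r-q^{(1-\varepsilon)r}$.
\end{enumerate}
\end{Theorem}

Part~(i) is the main statement. It replaces the coefficient $\frac12$ by $0$, so that Beutelspacher's construction has
asymptotically optimal deficiency. For fixed $q$ and $r\to\infty$ this applies to all but $[r]_q^{o(1)}$ of the values
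$r<k\le[r]_q$ left open in \cite{NS1}. Part~(ii) is weaker, but it also applies when $k$ and $r$ are fixed and $q$ grows.

Part~(i) is a consequence of a result on the lengths of codes. Given a length $n$, write
\begin{equation}
  \label{eq_length}
  (q-1)n=\sigma q^k+d\qquad\text{with integers $\sigma\ge0$ and $|d|\le q^k/2$.}
\end{equation}
For the holes of a largest partial spread, $\sigma$ is the deficiency and $d$ is the excess.

\begin{Theorem}
\label{thm_lengths}
For every integer $\beta\ge1$ there are $\gamma\in(0,1)$ and $k_0$ such that the following holds for all prime powers
$q$, all $k\ge k_0$, and all positive integers $n$ that satisfy \eqref{eq_length} with $\sigma<k^\beta$.
\begin{enumerate}[(i)]
  \item If $-\sigma\le d\le 0$, then there is a projective $q^{k-1}$-divisible code of length $n$ over $\F_q$.
  \item If $d<-\sigma$ or $d>4\sigma^{1-\gamma}$, then there is no such code.
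\end{enumerate}
\end{Theorem}

Part~(i) is standard and comes from disjoint unions of subspaces and affine spaces. The bound $|d|\le\sigma$ is standard
too, since it follows from the first three MacWilliams identities. What is new is the exclusion of
$4\sigma^{1-\gamma}<d\le\sigma$. It shows that almost all lengths in the range of the theorem are attained by the obvious
constructions. The closest earlier result is that this holds for all lengths $n\le(k-1)q^k$ \cite{HKK}. Beyond that
point other lengths do occur, and $\gamma$ cannot exceed $1/\beta$; see Section~\ref{sec_conclusion}.

The proof does not use linear programming or residual codes. We regard the centered weights of the codewords as a signed
measure $\nu$ of total mass $-d$ and total variation less than $\sigma+1$. Projectivity says that $\nu$ is idempotent
under convolution, up to a small constant. On a random sample of codewords we define a metric in which two codewords are
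close if their sum has many representations. In this metric, idempotency forbids negative mass to be isolated from
positive mass, at each scale between $\beta\log k$ and $k$. Passing through the scales, we find that almost all negative
mass is cancelled by positive mass, so that $d$ is small compared to $\sigma$.

Several ingredients are borrowed. The Fourier coefficients of almost Boolean functions have been studied by Green and
Konyagin \cite{GreenKonyagin}, who also work across many scales, and by Green and Sanders \cite{GreenSanders}. Our metric
is a pointwise variant of the Ruzsa distance \cite{Ruzsa}. The greedy matching is the stable matching studied for point
processes in \cite{HPPS}, and Lemma~\ref{lemma_coarsen} uses the ball-growing technique of \cite{Awerbuch}.

Section~\ref{sec_preliminaries} introduces $\nu$ and the probabilistic tools. Theorem~\ref{thm_lengths} is proved in
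Section~\ref{sec_nonexistence} and Theorem~\ref{thm_spreads} in Section~\ref{sec_spreads}.
Section~\ref{sec_conclusion} describes what remains open.

\section{Preliminaries}
\label{sec_preliminaries}

All logarithms are to base $2$. For functions on a finite abelian group $G$ we put
$(f*g)(\xi)=\sum_{\eta\in G}f(\eta)g(\xi-\eta)$. The next lemma contains everything that we need to know about the code.

\begin{Lemma}
\label{lemma_fourier}
Let $\cP$ be a $q^{k-1}$-divisible set of $n$ points in $G=\F_q^v$, let $\sigma$ and $d$ be as in \eqref{eq_length}, and
let $Q>\sigma$ be an integer with $q^k\ge 9Q^2$. Put $\theta=q^k/\#G$. Then there is a function
$\nu\colon G\to\mathbb{R}$ with $\nu(-\xi)=\nu(\xi)$ such that
\begin{enumerate}[(a)]
  \item $\sum_\xi\nu(\xi)=-d$ and $\nu*\nu=\nu+d(d+1)/\#G$;
  \item $\theta\le|\nu(\xi)|\le Q\theta$ whenever $\nu(\xi)\neq0$;
  \item $T:=\sum_\xi|\nu(\xi)|<\sigma+1$, and in particular $|d|\le\sigma$.
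\end{enumerate}
\end{Lemma}
\begin{proof}
Define $F\colon G\to\mathbb{Z}$ by $F(0)=-d$, by $F(z)=1$ if $z$ spans a point of $\cP$, and by $F(z)=0$ otherwise. Fix a
non-trivial additive character $\chi$ of $\F_q$ and put
$$
  \nu(\xi)=\frac1{\#G}\sum_{z\in G}F(z)\chi(\xi\cdot z).
$$
The function $F^2-F$ has the value $d(d+1)$ at $0$ and vanishes elsewhere. So (a) follows from the orthogonality of
characters.

Let $w(\xi)$ be the number of points of $\cP$ outside $\xi^\perp$. Then
$$
  \#G\cdot\nu(\xi)=(q-1)(n-w(\xi))-w(\xi)-d=\sigma q^k-qw(\xi).
$$
Hence $\nu$ is real and even, and its values are integer multiples of $\theta$. Moreover,
$\#G\cdot|\nu(\xi)|\le(q-1)n+|d|\le(\sigma+1)q^k$. This proves (b).

By (b), and by (a) evaluated at $\xi=0$,
$$
  |d|\le T\le\theta^{-1}\sum_\xi\nu(\xi)^2=\sigma+\frac{d(d+1)}{q^k}.
$$
As $|d|+1\le\frac23q^k$, we first obtain $|d|\le3\sigma$. Therefore $d(d+1)<9Q^2\le q^k$, which gives (c).
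\end{proof}

Let $\mu$ be a probability distribution on $G$ with largest value $\bar\mu$. Let $\mu_i$ be its $i$-fold convolution
power, $\mu_0$ being the point mass at $0$. For $i\ge1$ we have $\mu_i\le\bar\mu$, so that
$$
  \Delta_i(\xi):=\log\frac{\bar\mu}{\mu_i(\xi)}\in[0,\infty].
$$
Let $(\xi_x)_{x\in X}$ be finitely many independent random variables with distribution $\mu$. For $I\subseteq X$ put
$\xi_I=\sum_{x\in I}\xi_x$, and for $I\neq\emptyset$ put $\delta(I)=\Delta_{\#I}(\xi_I)$, which is finite. Part~(b) of the
next lemma is a pointwise form of an entropy inequality of Kaimanovich and Vershik \cite{KV}.

\begin{Lemma}
\label{lemma_entropy}
Let $t>0$ and let $I,J$ be non-empty subsets of $X$. Each of the following inequalities fails with probability at most
$2^{-t}$:
\begin{enumerate}[(a)]
  \item $\delta(I)\le\delta(J)+t$, where $I\subseteq J$;
  \item $\delta(I\cup J)\le\delta(I)+\delta(J)+t$, where $\#(I\cap J)=1$;
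  \item $\delta(I)\le\Delta_3(\xi_I)+t$, where $\#I=2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $i=\#I$ and $j=\#J$. For every probability distribution $\pi$ on $G$, the expectation of $\pi(\xi_I)/\mu_i(\xi_I)$ is
at most $1$. Markov's inequality with $\pi=\mu_3$ gives (c). For (a) we condition on $\xi_{J\setminus I}=\eta$ and take
$\pi(\xi)=\mu_j(\xi+\eta)$.

For (b) let $I\cap J=\{a\}$ and note that
$$
  2^{\delta(I\cup J)-\delta(I)-\delta(J)}\le\frac{\mu_i(\xi_I)\,\mu_j(\xi_J)}{\mu(\xi_a)\,\mu_{i+j-1}(\xi_{I\cup J})}.
$$
To compute the expectation of the right-hand side, we sum over the values $\eta$, $\eta'$, $\zeta$ of
$\xi_{I\setminus\{a\}}$, $\xi_{J\setminus\{a\}}$, $\xi_{I\cup J}$. The factor $\mu(\xi_a)$ cancels, and the result is at
most
$$
  \sum_{\zeta:\,\mu_{i+j-1}(\zeta)>0}\ \frac{1}{\mu_{i+j-1}(\zeta)}
  \sum_{\eta,\eta'}\mu_{i-1}(\eta)\mu_j(\zeta-\eta)\cdot\mu_{j-1}(\eta')\mu_i(\zeta-\eta')
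  =\sum_\zeta\mu_{i+j-1}(\zeta)=1.
$$
Now apply Markov's inequality again.
\end{proof}

We will also use the bounded differences inequality \cite{McDiarmid}. Let $Y$ be a function of at most $M$ independent
random variables that changes by at most $L$ when one variable is changed. Then, for every $z>0$,
\begin{equation}
  \label{eq_mcdiarmid}
  \Pr(Y\ge\mathbb{E}Y+z)\le\exp\bigl(-2z^2/(ML^2)\bigr).
\end{equation}

\section{The non-existence of short projective divisible codes with large $d$}
\label{sec_nonexistence}

In the three lemmas of this section we assume that a $q^{k-1}$-divisible set of $n$ points exists, that $\sigma$ and $d$
are given by \eqref{eq_length}, and that $Q$, $t$, $\kappa$ are integers with
\begin{equation}
  \label{eq_assumptions}
  d\ge1,\qquad Q>\sigma,\qquad Q\ge Q_0,\qquad t=\lceil132\log Q\rceil,\qquad 120t\le\kappa\le\min\{Q,\,k\log q\}.
\end{equation}
Here $Q_0\ge64$ is a sufficiently large absolute constant. A \emph{scale} is an integer $R$ with $120t\le R\le\kappa$.
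Since $q^k\ge2^\kappa\ge Q^{100}$, Lemma~\ref{lemma_fourier} applies. Our first step replaces the code by a finite metric
space with signed points.

\begin{Lemma}
\label{lemma_model}
There are a finite metric space $(X,\rho)$, signs $s(x)\in\{\pm1\}$ for $x\in X$, and a number $m>0$ with the following
properties.
\begin{enumerate}[(a)]
  \item $m\cdot\#X<\sigma+1$ and $m\sum_xs(x)\le-d+\frac12$.
  \item $X$ can be partitioned into at most $Q^3$ sets of diameter at most $6t$.
  \item For every $a\in X$ and every scale $R$ there are a symmetric function $H\colon X^2\to[0,1]$ and a function
  $h\colon X\to[0,1]$ such that
  \begin{gather}
    H(x,y)=h(x)=0\quad\text{if }\rho(a,x)>R,\label{eq_support}\\
    H(x,y)\ge\tfrac12\text{ and }h(x)\ge\tfrac12\quad\text{if }\rho(a,x),\rho(a,y)\le R/10,\label{eq_center}\\
    |H(x,y)-H(x',y)|\le 2\rho(x,x')/R,\qquad|h(x)-h(x')|\le4\rho(x,x')/R,\label{eq_lipschitz}\\
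    Y:=m^2\sum_{x,y}s(x)s(y)H(x,y)-m\sum_xs(x)h(x)\le Q^{-7}.\label{eq_quadratic}
  \end{gather}
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\nu$ be as in Lemma~\ref{lemma_fourier}, let $N$ be its support, and put $\mu=|\nu|/T$. Note that $1\le T\le Q$. For
$\xi\in N$ we have $d(d+1)/\#G\le\theta/2\le|\nu(\xi)|/2$, so Lemma~\ref{lemma_fourier}(a) gives
$|\nu|\le2\,|\nu|*|\nu|$. Together with Lemma~\ref{lemma_fourier}(b) this yields
\begin{equation}
  \label{eq_mu}
  \mu\le2Q\mu_2,\qquad \mu(\xi)\ge\bar\mu/Q\ \text{ for }\xi\in N,\qquad\bar\mu\ge\theta/Q.
\end{equation}
Put $M=Q^{22}$, $X=\{1,\dots,M\}$ and $m=T/M$. Choose $(\xi_x)_{x\in X}$ independently according to $\mu$, and let $s(x)$
be the sign of $\nu(\xi_x)$. We show that all assertions hold with a probability that tends to $1$ as $Q\to\infty$,
uniformly in the other parameters.

\smallskip\noindent\emph{The metric.}
There are at most $M^5$ inequalities in Lemma~\ref{lemma_entropy} that involve at most four elements of $X$, and
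$2^t\ge M^6$. So with probability at least $1-1/M$ all of them hold. In this event put $\rho(x,x)=0$ and
$$
  \rho(x,y)=\delta(\{x,y\})+2t\qquad\text{for }x\neq y.
$$
For distinct $x,y,z$ we have $\delta(\{x,y\})\le\delta(\{x,y,z\})+t\le\delta(\{x,z\})+\delta(\{z,y\})+2t$. Hence $\rho$
is a metric.

\smallskip\noindent\emph{Part (a).}
We have $m\cdot\#X=T<\sigma+1$. The sum $m\sum_xs(x)$ has expectation $-d$. By \eqref{eq_mcdiarmid} with $L=2Q/M$, it
exceeds $-d+\frac12$ with probability at most $\exp(-Q^{20}/8)$.

\smallskip\noindent\emph{Part (b).}
By \eqref{eq_mu}, $\mu_2\ge\bar\mu/(2Q^2)$ on $N$. As $\mu$ is even, for $\xi\in N$ and $a\in X$ we obtain
$$
  \frac{\bar\mu}{2Q^2}\le\mu_2(\xi)=\sum_\eta\mu(\eta)\mu(\xi+\eta)\le\bar\mu\Pr(\xi+\xi_a\in N).
$$
So with probability at least $1-M\exp(-Q/2)$, for every $x>Q^3$ there is an $a\le Q^3$ with $\xi_x+\xi_a\in N$. For such
a pair $\delta(\{a,x\})\le\log(2Q^2)\le t$. Thus the balls of radius $3t$ around $1,\dots,Q^3$ cover $X$.

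\smallskip\noindent\emph{Part (c).}
Put $\psi(z)=\max\{0,1-2z/R\}$ for $z\in[0,\infty]$. Put $D(a)=0$ and $D(x)=\Delta_3(\xi_a+\xi_x)$ for $x\neq a$. We
define
$$
  H(x,y)=\psi\bigl(\delta(\{a,x,y\})\bigr),\qquad h(x)=\psi(D(x)),
$$
where the set $\{a,x,y\}$ may have fewer than three elements.

Let $x\neq x'$, $I=\{a,x,y\}$ and $I'=\{a,x',y\}$. If $x'\in I$, then $\delta(I')\le\delta(I)+t$. Otherwise
$\delta(I')\le\delta(I\cup\{x'\})+t\le\delta(I)+\delta(\{x,x'\})+2t$. In both cases
$\delta(I')\le\delta(I)+\rho(x,x')$, which gives \eqref{eq_lipschitz} for $H$. Since $\delta(\{a\})\le\log Q\le t$, it
follows from this and from Lemma~\ref{lemma_entropy}(a) that
$$
  \rho(a,x)-3t\le\delta(\{a,x,y\})\le t+\rho(a,x)+\rho(a,y).
$$
As $R\ge120t$, we obtain \eqref{eq_support} and \eqref{eq_center} for $H$.

By \eqref{eq_mu} we have $\mu_2\le2Q\mu_3$. With Lemma~\ref{lemma_entropy}(c) this gives $|D(x)-\delta(\{a,x\})|\le t$
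for $x\neq a$, that is,
$$
  \rho(a,x)-3t\le D(x)\le\rho(a,x)-t.
$$
This gives \eqref{eq_support} and \eqref{eq_center} for $h$. Since $D\ge0$, it also gives
$|D(x)-D(x')|\le\rho(x,x')+2t\le2\rho(x,x')$ for all $x\neq x'$, and hence \eqref{eq_lipschitz} for $h$.

It remains to prove \eqref{eq_quadratic}. The number $Y$ is defined for every outcome of the sample, and we condition
only on $\xi_a$. Put $\phi(\zeta)=\psi(\Delta_3(\xi_a+\zeta))$. If $a,x,y$ are distinct, then
$H(x,y)=\phi(\xi_x+\xi_y)$ and $h(x)=\phi(\xi_x)$, so that
$$
  \mathbb{E}\,s(x)s(y)H(x,y)=T^{-2}\sum_\zeta(\nu*\nu)(\zeta)\phi(\zeta),\qquad
  \mathbb{E}\,s(x)h(x)=T^{-1}\sum_\zeta\nu(\zeta)\phi(\zeta).
$$
This covers all but at most $3M$ terms of the double sum in $Y$ and all but one term of the single sum. By
Lemma~\ref{lemma_fourier}(a),
$$
  \mathbb{E}Y\le\frac{d(d+1)}{\#G}\sum_\zeta\phi(\zeta)+\frac{8Q^2}{M}.
$$
If $\phi(\zeta)>0$, then $\mu_3(\xi_a+\zeta)>2^{-R/2}\bar\mu$. By \eqref{eq_mu}, the number of such $\zeta$ is at most
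$2^{\kappa/2}Q/\theta\le2^{-\kappa/2}Q\cdot\#G$. Hence $\mathbb{E}Y\le2^{-\kappa/2}Q^3+8Q^{-20}\le Q^{-8}$. Changing one
$\xi_x$ with $x\neq a$ changes $Y$ by at most $4Mm^2+2m\le6Q^2/M$. By \eqref{eq_mcdiarmid} with $z=Q^{-8}$, inequality
\eqref{eq_quadratic} fails with probability at most $\exp(-Q^2/18)$. There are at most $Q^{23}$ pairs $(a,R)$, so a union
bound completes the proof.
\end{proof}

From now on we fix $X$, $\rho$, $s$ and $m$ as in Lemma~\ref{lemma_model}. The \emph{mass} of a subset of $X$ is $m$ times
its cardinality. We call $x$ positive or negative according to $s(x)$ and write $X^-$ for the set of negative points.

\begin{Definition}
Among all pairs consisting of an unmatched positive and an unmatched negative point, match one of minimum distance.
Repeat this until no positive point is left. If $x$ has a partner $x^*$, put $\tau(x)=\rho(x,x^*)$, and otherwise put
$\tau(x)=\infty$. For $R>0$ and $B\subseteq X^-$ let
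$$
  \lambda_R(B)=m\sum_{x\in B}\min\Bigl\{1,\sqrt{\tau(x)/R}\Bigr\}.
$$
\end{Definition}

The negative points are in the majority by Lemma~\ref{lemma_model}(a), so the definition makes sense. The points that
stay unmatched have mass at least $d-\frac12$. Hence
\begin{equation}
  \label{eq_total}
  d-\tfrac12\le\lambda_R(X^-)<\sigma+1\qquad\text{for all }R>0.
\end{equation}
Moreover, if $a$ is negative and $x$ is positive, then
\begin{equation}
  \label{eq_stable}
  \min\{\tau(a),\tau(x)\}\le\rho(a,x),
\end{equation}
because the pair $(a,x)$ was still available when the first of these two points was matched.

The next lemma says that a cluster of negative points at scale $R$ has many pairs of length at most $R$ nearby. Very
short pairs count little here, because of the factor $\sqrt{\tau(x)/R}$.

\begin{Lemma}
\label{lemma_local}
Let $R$ be a scale, and let $B\subseteq X^-$ have diameter at most $R/10$ and satisfy $\lambda_R(B)\ge4Q^{-7}$. Let
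$C\subseteq X^-$ contain all negative points at distance at most $2R$ from $B$, and put $E=\{x\in C:\tau(x)\le R\}$. Then
$$
  \lambda_R(B)^2\le20\,\lambda_R(E)\,\lambda_R(C).
$$
\end{Lemma}
\begin{proof}
Put $A=C\setminus E$ and write $b$, $c$, $e$, $\alpha$ for the values of $\lambda_R$ on $B$, $C$, $E$, $A\cap B$. Then $A$
has mass $c-e$ and $A\cap B$ has mass $\alpha$. We claim that
\begin{equation}
  \label{eq_alpha}
  \alpha(\alpha+1)\le8e(c+1)+2Q^{-7}.
\end{equation}
We may assume that there is a point $a\in A\cap B$. Let $H$ and $h$ belong to $a$ and $R$. Since $\tau(a)>R$,
\eqref{eq_stable} shows that every positive point $x$ with $\rho(a,x)\le R$ has $\tau(x)\le R$, so that its partner lies
in $E$. By \eqref{eq_support}, the sums in \eqref{eq_quadratic} may therefore be restricted to the points of $A$ and the
pairs $x,x^*$ with $x\in E$.

For $x\in E$ put $e_x=\sqrt{\tau(x)/R}\le1$, so that $e=m\sum_{x\in E}e_x$. For $x,y\in E$ and $z\in A$ we obtain from
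\eqref{eq_lipschitz} and the symmetry of $H$ that
\begin{gather*}
  |H(x^*,z)-H(x,z)|\le2e_x,\qquad|h(x^*)-h(x)|\le4e_x,\\
  |H(x^*,y^*)-H(x^*,y)-H(x,y^*)+H(x,y)|\le4\min\{e_x^2,e_y^2\}\le4e_xe_y.
\end{gather*}
All points of $A$ are negative. So every term of $Y$ that involves only points of $A$ is non-negative, and by
\eqref{eq_center} these terms add up to at least $\frac12\alpha^2+\frac12\alpha$. Thus
$$
  Q^{-7}\ge Y\ge\tfrac12\alpha(\alpha+1)-4e(c-e)-4e^2-4e,
$$
which is \eqref{eq_alpha}.

Now $0\le b-\alpha\le e$ and $b\le c$, so that $b(b+1)-\alpha(\alpha+1)\le2e(c+1)$. Also $2Q^{-7}\le\frac12b(b+1)$. Hence
\eqref{eq_alpha} gives $b(b+1)\le20e(c+1)$. The lemma follows since $(b+1)/(c+1)\ge b/c$.
\end{proof}

If $\lambda_R(C)$ is comparable to $\lambda_R(B)$, Lemma~\ref{lemma_local} forces $\lambda_R(C)$ to drop when $R$ is
increased. If it is much larger, many clusters merge at the next scale. The following potential decreases in both cases.

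\begin{Definition}
Fix an integer $u\ge10$ and put $\gamma=8^{-u}$. An \emph{$R$-partition} is a partition $\cB$ of $X^-$ into at most $Q^3$
non-empty \emph{cells} of diameter at most $R/10$. Its \emph{potential} is
$$
  \Pi_R(\cB)=\sum_{B\in\cB}\lambda_R(B)^{1-\gamma}.
$$
\end{Definition}

The function $z\mapsto z^{1-\gamma}$ is subadditive and concave. So \eqref{eq_total} implies
\begin{equation}
  \label{eq_potential}
  \bigl(d-\tfrac12\bigr)^{1-\gamma}\le\Pi_R(\cB)\le Q^{3\gamma}(\sigma+1)^{1-\gamma}.
\end{equation}

\begin{Lemma}
\label{lemma_coarsen}
Let $R$ be a scale, $\cB$ an $R$-partition, and $R'=100uR$. Then there is an $R'$-partition $\cB'$ with
$\Pi_{R'}(\cB')\le2^{-u\gamma/12}\,\Pi_R(\cB)$.
\end{Lemma}
\begin{proof}
Put $\Pi=\Pi_R(\cB)$. Call $\omega(B)=\lambda_R(B)^{1-\gamma}$ the weight of a cell $B$, and extend $\omega$ additively to
sets of cells. A cell is \emph{heavy} if $\lambda_R(B)\ge4Q^{-7}$. The other cells have total weight at most
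$Q^3(4Q^{-7})^{1/2}\le\frac14$, while $\Pi\ge\frac12$ by \eqref{eq_potential}. So the heavy cells have total weight at
least $\Pi/2$.

Let $\Gamma$ be the graph on $\cB$ in which two cells are adjacent if they contain points at distance at most $2R$. A
union of cells within $\Gamma$-distance $2u$ of a fixed cell has diameter at most $4u\cdot2R+(4u+1)R/10\le R'/10$. Thus,
merging some disjoint families of this kind gives an $R'$-partition. Since $\lambda_{R'}\le\lambda_R$, the contribution
of an unmerged cell to the potential does not increase.

We select \emph{groups} of heavy cells as follows. Initially all heavy cells are active. As long as there is an active
cell, let $B_0$ be one of maximum weight, and let $\cN_i$ be the set of active cells within distance $2i$ of $B_0$.
Distances are always taken in the whole graph $\Gamma$.
\begin{itemize}
  \item If $\omega(\cN_u)\ge2^u\omega(B_0)$, declare $\cN_u$ a group of the first kind and deactivate its cells.
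  \item Otherwise there is an $i$ with $0\le i<u$ and $\omega(\cN_{i+1})\le2\omega(\cN_i)$. Declare $\cN_i$ a group of
  the second kind and deactivate the cells of $\cN_{i+1}$.
\end{itemize}
Let $W_1$ and $W_2$ be the total weights of the groups of the two kinds. Then $W_1+2W_2\ge\Pi/2$, so that
$W_j\ge\Pi/6$ for some $j\in\{1,2\}$. We construct $\cB'$ with
\begin{equation}
  \label{eq_gain}
  \Pi_{R'}(\cB')\le\Pi-(1-2^{-u\gamma})W_j.
\end{equation}
This suffices, since $1-2^{-u\gamma}\ge u\gamma/2$ and $1-u\gamma/12\le2^{-u\gamma/12}$.

For $j=1$ we merge each group $\cN$ of the first kind into one cell $C$. Its cell $B_0$ has maximum weight in $\cN$, so
$\lambda_R(C)\le\lambda_R(B_0)^\gamma\omega(\cN)$. Hence
$$
  \lambda_{R'}(C)^{1-\gamma}\le\omega(B_0)^\gamma\omega(\cN)^{1-\gamma}\le2^{-u\gamma}\omega(\cN),
$$
which gives \eqref{eq_gain}.

For $j=2$ we merge each group $\cN$ of the second kind, together with all its neighbors in $\Gamma$, into one cell $C$.
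By construction, two such groups have $\Gamma$-distance at least $3$, so the new cells are disjoint. For an old cell
$B\subseteq C$ put $z_B=\lambda_R(B)/\lambda_R(C)$. Then
$$
  \lambda_{R'}(C)^{1-\gamma}=\sum_{B\subseteq C}\omega(B)f_B,\qquad\text{where}\quad
  f_B=z_B^{\gamma}\left(\frac{\lambda_{R'}(C)}{\lambda_R(C)}\right)^{1-\gamma}\le1.
$$
It remains to show that $f_B\le2^{-u\gamma}$ for $B\in\cN$. This is clear if $z_B\le2^{-u}$. Otherwise we apply
Lemma~\ref{lemma_local} to $B$ and $C$. As $R'\ge4R$, it gives
$$
  \lambda_{R'}(C)\le\lambda_R(C)-\tfrac12\lambda_R(E)\le\bigl(1-z_B^2/40\bigr)\lambda_R(C).
$$
Using $1-\gamma\ge\frac12$ and $2^u\ge80u$, we conclude that
$f_B\le\exp(-4^{-u}/80)\le\exp(-u\gamma)\le2^{-u\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lengths}]
If $-\sigma\le d\le0$, then $j=(\sigma+d)/(q-1)$ is a non-negative integer by \eqref{eq_length}, and
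$n=jq^k+|d|\cdot[k]_q$. A disjoint union of $j$ affine spaces with $q^k$ points each and of $|d|$ subspaces of dimension
$k$ is $q^{k-1}$-divisible. This proves (i).

For (ii) choose $u\ge10$, depending only on $\beta$, with $u\ge96\beta\log(100u)$, and let $\gamma=8^{-u}$. Put
$Q=k^\beta$, $t=\lceil132\log Q\rceil$ and $\kappa=k$. Choose $k_0$ such that $Q\ge Q_0$ and $120t\le\sqrt k$ for all
$k\ge k_0$. Suppose that a code of length $n$ exists. Lemma~\ref{lemma_fourier} gives $|d|\le\sigma$. So we may assume
$d\ge1$, and then \eqref{eq_assumptions} holds.

Put $R_i=120t\,(100u)^i$, and let $\ell$ be minimal with $R_\ell>k$. Then $(100u)^\ell>\sqrt k$, whence
$$
  \frac{u\ell}{12}\ge\frac{u\log k}{24\log(100u)}\ge4\log Q.
$$
Lemma~\ref{lemma_model}(b) provides an $R_0$-partition. We apply Lemma~\ref{lemma_coarsen} at the scales
$R_0,\dots,R_{\ell-1}$ and use \eqref{eq_potential} for the first and for the last partition. This gives
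$$
  \bigl(d-\tfrac12\bigr)^{1-\gamma}\le Q^{-4\gamma}\cdot Q^{3\gamma}(\sigma+1)^{1-\gamma}.
$$
Hence $d-\frac12\le(\sigma+1)Q^{-\gamma}$. Since $1\le d\le\sigma<Q$, we arrive at
\begin{equation}
  \label{eq_final}
  d\le4\sigma Q^{-\gamma}\le4\sigma^{1-\gamma},
\end{equation}
as claimed.
\end{proof}

\section{Upper bounds for partial spreads}
\label{sec_spreads}

Consider a largest partial $k$-spread in $\F_q^v$ and put $d=d_q(v,k)$. Its holes form a $q^{k-1}$-divisible set of $n$
points, where
$$
  (q-1)n=q^v-1-(q^k-1)A_q(v,2k;k)=(q^r-1-d)q^k+d.
$$
As $0\le d<q^r\le q^k/2$, this is \eqref{eq_length} with $\sigma=q^r-1-d$.

\begin{proof}[Proof of Theorem~\ref{thm_spreads}]
We may assume $\varepsilon<1$. For (i) take $\gamma$ and $k_0$ from Theorem~\ref{thm_lengths} with
$\beta=\lceil1/\varepsilon\rceil$. Then $\sigma<q^r\le k^\beta$. If $k\ge k_0$, we obtain $d\le4q^{(1-\gamma)r}$. If
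$k<k_0$, then $d<q^r<k_0^\beta$. So (i) holds for every $K\ge\max\{4,k_0^\beta\}$.

For (ii) put $Q=q^r$, $t=\lceil132\log Q\rceil$, $\ell=\lceil9/\varepsilon\rceil$, $R_i=120t\cdot100^i$ and
$\kappa=R_\ell$. Suppose that $d>\frac12Q-Q^{1-\varepsilon}$. Note that $t\le133\,r\log q$. So if $K$ is large enough in
terms of $\varepsilon$, then \eqref{eq_assumptions} holds and $d\ge\frac13Q+2$. We use the metric space and the matching
from Section~\ref{sec_nonexistence}. Let $U$ be the set of unmatched points and $W=X^-\setminus U$. The mass of $U$ is at
least $d-\frac12$, and the mass of $X$ is less than $\sigma+1=Q-d$. Since $\#X=\#U+2\,\#W$, the mass of $W$ is at most
$2Q^{1-\varepsilon}$.

For $a\in U$ let $f_i(a)$ be the mass of the points of $U$ within distance $R_i/20$ of $a$, and let $g_i(a)$ be the mass
of the points of $W$ within distance $R_{i+1}/40$ of $a$. Fix $x\in W$. The points $a\in U$ within distance $R_{i+1}/40$
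of $x$ are within distance $R_{i+1}/20$ of each other, so the sum of $m/f_{i+1}(a)$ over these points is at most $1$.
Summing over $x$ and $i$ gives
\begin{equation}
  \label{eq_fubini}
  m\sum_{a\in U}\sum_{i=0}^{\ell-1}\frac{g_i(a)}{f_{i+1}(a)}\le2\ell Q^{1-\varepsilon}.
\end{equation}

Call $a\in U$ \emph{regular} if $f_0(a)\ge Q^{-3}$. By Lemma~\ref{lemma_model}(b), the other points of $U$ have mass at
most $1$. So the regular points have mass at least $\frac13Q$. Let $a$ be regular and $i<\ell$. We apply
Lemma~\ref{lemma_local} at scale $R_i$. For $B$ we take the points counted by $f_i(a)$, and for $C$ all negative points
within distance $R_{i+1}/40=\frac52R_i$ of $a$. This gives $f_i(a)^2\le20g_i(a)\bigl(g_i(a)+f_{i+1}(a)\bigr)$.
Consequently
$$
  \frac{g_i(a)}{f_{i+1}(a)}\ge\frac1{40}\left(\frac{f_i(a)}{f_{i+1}(a)}\right)^2,
$$
the case $g_i(a)>f_{i+1}(a)$ being trivial. Since $f_0(a)/f_\ell(a)\ge Q^{-4}$, the right-hand side is at least
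$Q^{-8/\ell}/40$ for some $i<\ell$. Thus the left-hand side of \eqref{eq_fubini} is at least
$Q^{1-8\varepsilon/9}/120$. This is a contradiction if $K$, and hence $Q$, is large enough.
\end{proof}

\section{Conclusion and open problems}
\label{sec_conclusion}

We have determined the deficiency of largest partial spreads asymptotically for $k\ge q^{\varepsilon r}$. The constants
in the proof are poor, and we obtain nothing new for small cases such as $129\le A_2(11,8;4)\le132$.

An error term like the one in Theorem~\ref{thm_lengths} cannot be avoided. This can be seen from a standard switching
construction, cf.\ \cite{HKK,KurzSurvey}. Take a flag $U_0\subset\dots\subset U_k$ with $\dim U_i=i$, and work in
$U_k\oplus V_1\oplus\dots\oplus V_k$, where $\dim V_i=k+1-i$. The points of $U_i+V_i$ outside $U_{i-1}+V_i$ form an affine
space with $q^k$ points. These $k$ affine spaces are disjoint and cover the points of $U_k$. Removing the latter leaves a
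$q^{k-1}$-divisible set with $\sigma=(q-1)k-1$ and $d=1$. For $q=2$, the direct sum of $k^{\beta-1}$ copies has
$\sigma<k^\beta$ and $d\ge\sigma^{1-1/\beta}$. Hence $\gamma\le1/\beta$.

Our proof allows $u=O(\beta\log(2\beta))$ and so gives $\gamma=(2\beta)^{-O(\beta)}$. By \eqref{eq_final}, the conclusion
$d=o(\sigma)$ persists if $\beta$ grows slowly with $k$, namely for $\beta=o(\log\log k/\log\log\log k)$. We have not been
able to go further. In particular, we leave open whether $d_q(v,k)=o(q^r)$ holds as soon as $k/r\to\infty$. The obstacle
is that in Lemma~\ref{lemma_local} many different clusters $B$ might be served by the same set $E$.

\end{document}
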